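# A SHORT PROOF OF THE A PRIORI ESTIMATES FOR A NONCOERCIVE ELLIPTIC EQUATION WITH CRITICAL GROWTH IN THE GRADIENT

Claude

*Autonomous unpublished manuscript*

**Abstract:** Souplet proved uniform bounds, for $\lambda$ away from $0$, for the nonnegative solutions of the Dirichlet problem for $-\Delta u=\mu(x)|\nabla u|^2+\lambda c(x)u+h(x)$, where $\mu\ge0$ may vanish on part of the domain. We give a short proof that covers all of his cases. It uses no weighted Sobolev or Hardy inequalities, and none of the Harnack-type inequalities of later approaches. The main step is an integration against one test function supplied by Hopf's lemma. When $\mu$ has a positive lower bound on a smooth subdomain carrying $c$, the proof works in every dimension. The results on bifurcation and multiplicity follow.

**Keywords:** Elliptic equation, quadratic gradient term, a priori estimates, test functions, Hopf lemma, bifurcation from infinity

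## 1. Introduction and main results.

Let $\Omega\subset\mathbb R^n$ be a bounded $C^2$ domain and let $\delta(x)=\operatorname{dist}(x,\partial\Omega)$. This note deals with nonnegative solutions of
$$-\Delta u=\mu(x)|\nabla u|^2+\lambda c(x)u+h(x),\qquad u\in H^1_0(\Omega)\cap L^\infty(\Omega).\tag{$P_\lambda$}$$
The equation is understood weakly, with test functions in $H^1_0(\Omega)\cap L^\infty(\Omega)$. We set $q_0=\max(1,n/2)$ and assume throughout that
$$\mu,c\in L^\infty(\Omega),\quad h\in L^r(\Omega)\ \text{ with } q_0<r<\infty,\quad \mu,c,h\ge0,\quad \mu,c,h\not\equiv0.\tag{1.1}$$
We say that *the a priori estimate holds* if, for every $\Lambda>0$, the nonnegative solutions of $(P_\lambda)$ with $\lambda\ge\Lambda$ form a bounded subset of $L^\infty(\Omega)$.

The theory for $\lambda<0$ goes back to Boccardo, Murat and Puel (see [5]). For $\lambda>0$, uniqueness may fail. Jeanjean and Sirakov [13] found two solutions when $\mu$ is constant. Arcoya, De Coster, Jeanjean and Tanaka [2] proved the a priori estimate when $\inf_\Omega\mu>0$, by the method of Brezis and Turner [7], and deduced bifurcation from infinity at $\lambda=0$. Souplet [19] then allowed $\mu$ to vanish, in dimensions $n\le5$. His proof combines smoothing in weighted Lebesgue spaces, a singular auxiliary problem, interpolation, and weighted Sobolev and Hardy inequalities established for the purpose.

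A second method, based on boundary weak Harnack inequalities and local maximum principles, was sketched by Sirakov [18] and developed in [16, 8]. For bounded coefficients, [18] announces the estimate in all dimensions when $\mu\ge\mu_0>0$ on the support of $c$. De Coster, Fernández and Jeanjean [8] prove it for $n\ge2$, even with sign-changing coefficients, when this lower bound holds on a neighborhood of that support.

Our purpose is to obtain all the estimates of [19] by a more elementary argument than either of these. The basic hypothesis is:
$$\text{there are a ball } B\subset\Omega \text{ and } \eta>0 \text{ such that } \mu\ge\eta \text{ on } B \text{ and } c\not\equiv0 \text{ on } B.\tag{1.2}$$
This is slightly weaker than the hypothesis $\mu,c\ge\eta$ on $B$ made in [19]. An example of unbounded solutions when $\mu c\equiv0$ is given in [19, Theorem 2].

**Theorem 1.** *If $n\le2$ and (1.1), (1.2) are satisfied, then the a priori estimate holds.*

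The next statement contains [19, Theorem 3], which requires $3\le n\le5$ and, for $n=5$, some decay of $c$ at $\partial\omega$. Supports are essential supports.

**Theorem 2.** *Let $n\ge1$ and assume (1.1). Suppose that, for some $C^2$ domain $\omega\subset\Omega$ and some $\mu_0>0$,*
$$\mu\ge\mu_0\ \text{ on }\omega,\qquad \operatorname{Supp}(c)\subset\overline\omega.\tag{1.3}$$
*Then the a priori estimate holds.*

In dimension three, (1.3) can be replaced by a condition near $\partial\Omega$, as in [19, Theorem 4].

**Theorem 3.** *Let $n=3$ and assume (1.1), (1.2). The a priori estimate holds under any one of the following conditions, where $\kappa>0$ is a constant:*
$$c\le\kappa\delta^\sigma\ \text{ in }\Omega,\ \text{ for some }\sigma>0;\tag{1.4}$$
$$\operatorname{Supp}(\mu)\ \text{ is a compact subset of }\Omega;\tag{1.5}$$
$$\mu\ge\kappa\delta^\sigma\ \text{ near }\partial\Omega,\ \text{ for some }\sigma<2.\tag{1.6}$$

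As in [19, Theorem 5], these bounds give information on the set $\Sigma$ of pairs $(\lambda,u)\in[0,\infty)\times C(\overline\Omega)$ such that $u\ge0$ solves $(P_\lambda)$.

**Theorem 4.** *In the setting of Theorem 1, 2 or 3, suppose that $(P_0)$ is solvable. Then $\Sigma$ contains a closed connected set $\mathcal C$ whose $\lambda$-projection is $[0,a]$ for some $a>0$, and which contains a sequence $(\lambda_j,u_j)$ with $\lambda_j\to0^+$ and $\|u_j\|_\infty\to\infty$. For all small $\lambda>0$, $(P_\lambda)$ has at least two nonnegative solutions.*

Let us describe the proof and its sources. We keep the plan of [19]: it suffices to bound $cu$ in $L^q$ for some $q>q_0$, and a local bound on $u$ controls $\int_\Omega|\Delta u|\,\delta$. The two exponentials $e^{\mu_0u}$ and $e^{\|\mu\|_\infty u}$ already appear in [2]. From [18] comes the idea of treating $cu$ as a potential whose integrability is due to the superharmonicity of $e^{\mu_0u}$ or of $u$.

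The simplifications are the following.

- The reduction to an $L^q$ bound is one application of the maximum principle, followed by a standard absorption (Proposition 1).
- One test function (Lemma 1) bounds $\lambda$, $\int_\Omega u$ and $\int_\Omega|\Delta u|\,\delta$. Built on $\omega$, it bounds $\int_\omega e^{\mu_0u}$ in two lines. This replaces the weighted inequalities of [19], and also the localization, growth lemma and boundary weak Harnack inequality of [18, 8].
- Under (1.6), one integration by parts replaces the Hardy inequality and the interpolation.

Section 2 proves Theorems 1–3, quoting only classical facts about the Laplacian. Section 3 deduces Theorem 4.

## 2. Proofs of the a priori estimates.

Fix $\Lambda>0$. In this section $u\ge0$ solves $(P_\lambda)$ with $\lambda\ge\Lambda$, and
$$f=\mu|\nabla u|^2+\lambda cu+h\ge0.$$
Constants $C$ may depend on $\Lambda$, the data and the exponents, but not on $u$ or $\lambda$. Integrals and norms are over $\Omega$ unless otherwise indicated.

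For a bounded $C^2$ domain $D$, let $\delta_D=\operatorname{dist}(\cdot,\partial D)$ and let $\mathcal G_Dg$ be the solution of $-\Delta z=g$ in $D$, $z=0$ on $\partial D$. We write $\mathcal G=\mathcal G_\Omega$. We use three linear facts.

**(L1)** For $1<s<\infty$, $\mathcal G_D$ is bounded from $L^s(D)$ to $W^{2,s}(D)$ [10, Theorem 9.15, Lemma 9.17]. Hence $|\mathcal G_Dg|\le C\|g\|_{L^s(D)}$ if $s>q_0$. If $s>n$, then $\mathcal G_Dg\in C^1(\overline D)$ and $|\mathcal G_Dg|\le C\|g\|_{L^s(D)}\,\delta_D$.

**(L2)** (Hopf's lemma; see [6, Lemma 3.2].) If $0\le g\in L^\infty(D)$ and $g\not\equiv0$, then $\inf_D(\mathcal G_Dg)/\delta_D>0$.

**(L3)** For $n=3$, the Green function of $\Omega$ satisfies [11, Theorem 3.3]
$$0\le G(x,y)\le C\min\bigl(|x-y|^{-1},\ \delta(x)\delta(y)|x-y|^{-3}\bigr).$$
This is needed only for Theorem 3.

Testing $(P_\lambda)$ with $\mathcal Gg$ gives
$$\int ug=\int f\,\mathcal Gg,\qquad g\in L^\infty(\Omega).\tag{2.1}$$
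Testing it with $me^{mu}\psi$, where $m>0$ and $\psi\in H^1_0(\Omega)\cap L^\infty(\Omega)$, gives
$$\int\nabla(e^{mu})\cdot\nabla\psi=m\int\bigl[(\mu-m)|\nabla u|^2+\lambda cu+h\bigr]e^{mu}\psi.\tag{2.2}$$

### 2.1. Reduction to an $L^q$ bound for $cu$.

**Proposition 1.** *Let $q>q_0$ and $N>0$. If $\lambda+\|u\|_1+\|cu\|_q\le N$, then $\|u\|_\infty\le C(q,N)$.*

*Proof.* We may assume $q\le r$, so that $V=\lambda cu+h$ satisfies $\|V\|_q\le C$. Let $k=\|\mu\|_\infty$ and $w=e^{ku}$. Then $w-1\in H^1_0(\Omega)$, and $-\Delta w\le kVw$ by (2.2). The weak maximum principle gives $w\le1+k\,\mathcal G(Vw)$.

Fix $s\in(q_0,q)$. For $A>0$, we split $\Omega$ into $\{u\le A\}$ and $\{u>A\}$. By (L1) and Hölder's inequality,
$$\|w\|_\infty\le1+C\|Vw\|_s\le1+Ce^{kA}+C\,|\{u>A\}|^{\frac1s-\frac1q}\,\|w\|_\infty,$$
with $C$ independent of $A$. Since $|\{u>A\}|\le N/A$, we can choose $A$, independently of $u$ and $\lambda$, so that the last term is at most $\frac12\|w\|_\infty$. As $\|w\|_\infty$ is finite, the bound follows. ∎

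### 2.2. A test function and the basic integral bounds.

The next lemma is an elementary form of the known global integrability of positive superharmonic functions (see [3] for balls). The use of Hopf's lemma by duality is in the spirit of Brezis and Cabré [6]. No boundary condition is imposed on $v$.

**Lemma 1.** *Let $D\subset\Omega$ be a $C^2$ domain and let $\phi\in C_c^\infty(D)$ satisfy $c\phi^2\not\equiv0$. There exist $K>0$ and $\zeta\in C^1(\overline D)$, with $\zeta=0$ on $\partial D$ and $\zeta\ge\delta_D+\phi^2$ in $D$, such that*
$$\int_D\nabla v\cdot\nabla\zeta+\int_Dv\le K\int_Dc\phi^2v\qquad\text{for all } 0\le v\in H^1(D).\tag{2.3}$$

*Proof.* Let
$$\zeta=\mathcal G_D(Kc\phi^2-1).$$
We have $\mathcal G_D1+\delta_D+\phi^2\le C\delta_D$ by (L1), so (L2) gives $\zeta\ge\delta_D+\phi^2$ for $K$ large. In particular, the outer normal derivative $\partial_\nu\zeta$ is nonpositive. Since $\zeta\in H^2(D)$, Green's formula yields
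$$\int_D\nabla v\cdot\nabla\zeta=\int_D(Kc\phi^2-1)v+\int_{\partial D}v\,\partial_\nu\zeta\le\int_D(Kc\phi^2-1)v.\qquad∎$$

Extended by zero, $\zeta$ belongs to $H^1_0(\Omega)\cap L^\infty(\Omega)$ and is therefore an admissible test function.

**Lemma 2.** *Under assumption (1.2),*
$$\lambda+\int u+\int f\delta\le C.$$

*Proof.* Choose $\phi\in C_c^\infty(B)$ with $c\phi^2\not\equiv0$, and put $I=\int c\phi^2u$. We test $(P_\lambda)$ with $\phi^2$, a classical device for quadratic gradient terms (cf. [1, 12]):
$$\eta\int\phi^2|\nabla u|^2+\lambda I\le2\int\phi\nabla u\cdot\nabla\phi\le\eta\int\phi^2|\nabla u|^2+\frac1\eta\int|\nabla\phi|^2.$$
Since $\lambda\ge\Lambda$, this gives $I\le C$. Lemma 1 with $D=\Omega$ and $v=u$ then yields
$$\int f\delta+\lambda I+\int u\le\int f\zeta+\int u\le KI\le C.$$
Finally, $\int f\delta\ge\int h\delta>0$, so $\lambda I<KI$ and hence $\lambda<K$. ∎

Condition (1.3) implies (1.2), because $c\not\equiv0$ and $c=0$ a.e. outside $\omega$. By Lemma 2 and Proposition 1, each of Theorems 1–3 is thus reduced to showing that
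$$\|cu\|_q\le C\quad\text{for some } q>q_0.\tag{2.4}$$

### 2.3. Proof of Theorems 1 and 2.

*Proof of Theorem 1.* Take $g=u^{1/2}$ in (2.1). By (L1) with $s=3>n$ and Lemma 2,
$$\int u^{3/2}\le C\|u^{1/2}\|_3\int f\delta\le C\Bigl(\int u^{3/2}\Bigr)^{1/3}.$$
This proves (2.4) with $q=3/2>q_0=1$. ∎

*Proof of Theorem 2.* Choose $\phi\in C_c^\infty(\omega)$ with $c\phi^2\not\equiv0$, and take $K,\zeta$ from Lemma 1 with $D=\omega$. Let $v=e^{\mu_0u}$. Since $\mu\ge\mu_0$ and $\zeta\ge\phi^2$ in $\omega$, (2.2) gives
$$\int_\omega\nabla v\cdot\nabla\zeta\ge\mu_0\Lambda\int_\omega c\phi^2uv.$$
Inserting this in (2.3), we get
$$\int_\omega e^{\mu_0u}\le\int_\omega c\phi^2\,(K-\mu_0\Lambda u)\,e^{\mu_0u}\le Ke^{K/\Lambda}\int_\omega c\phi^2,$$
because the middle integrand is nonpositive where $\mu_0u\ge K/\Lambda$. So $u$ is bounded in $L^q(\omega)$ for every finite $q$. As $c=0$ a.e. outside $\omega$, (2.4) follows. ∎

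**Remark 2.1.** If $\omega$ is a $C^2$ open set with several components, the same proof applies to each of the finitely many components on which $c\not\equiv0$.

### 2.4. Proof of Theorem 3.

Here $n=3$ and $q_0=3/2$. The following bound is a standard weighted estimate for the Green operator (cf. [4, 9]). We include its proof.

**Lemma 3.** *Let $n=3$ and assume (1.2). If $|\beta|\le1$ and $1\le p<(3+\beta)/2$, then $\int\delta^\beta u^p\le C$.*

*Proof.* Put $\theta=\beta/p\in[-1,1]$. We claim that
$$\delta(x)^\theta G(x,y)\le C\,\delta(y)\,|x-y|^{\theta-2}.$$
If $\delta(x)\le2|x-y|$, this follows from the second bound in (L3), since $1+\theta\ge0$. Otherwise $\delta(x)\le2\delta(y)$, so that
$$\delta(x)^\theta\le2\delta(y)\delta(x)^{\theta-1}\le2\delta(y)|x-y|^{\theta-1},$$
and the first bound in (L3) applies.

By (2.1) and Fubini's theorem, $u(x)=\int G(x,y)f(y)\,dy$ a.e. Since $(2-\theta)p=2p-\beta<3$, the functions $|\cdot-y|^{\theta-2}$ are bounded in $L^p(\Omega)$, uniformly in $y$. Minkowski's inequality and Lemma 2 give $\|\delta^\theta u\|_p\le C\int f\delta\le C$. ∎

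*Proof of Theorem 3 under (1.4).* We may assume $\sigma\le1$. For $3/2<q<(3+\sigma)/2$, Lemma 3 gives $\int(cu)^q\le C\int\delta^\sigma u^q\le C$, which is (2.4). ∎

*Proof of Theorem 3 under (1.5).* We argue as in [19]. Since $\mu\le C\mu\delta$, Lemma 2 gives $\|f\|_1\le C$. By (2.1) and (L1),
$$\|u\|_2^2\le\|f\|_1\|\mathcal Gu\|_\infty\le C\|u\|_2,$$
so (2.4) holds with $q=2$. ∎

*Proof of Theorem 3 under (1.6).* We may assume $1\le\sigma<2$. Fix $q$ with $3/2<q<2-\sigma/4$.

Choose $d>0$ so small that, on $\{x\in\overline\Omega:\delta(x)<d\}$, (1.6) holds and $\delta$ is $C^2$ [10, Lemma 14.16]. Let $X=\chi(\delta)\,\delta\nabla\delta$, where $\chi\in C_c^\infty([0,d))$ equals $1$ near $0$. Then $X\in C^1(\overline\Omega)$, and $\operatorname{div}X=1+\delta\Delta\delta$ near $\partial\Omega$. Therefore
$$1\le\operatorname{div}X+C\delta\quad\text{and}\quad|X|^2\le C\,(\mu\delta)\,\delta^{1-\sigma}\qquad\text{in }\Omega.$$
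Multiply the first inequality by $u^q\in H^1_0(\Omega)$, integrate by parts, and use the second together with Young's inequality:
$$\int u^q\le q\int|X|\,|\nabla u|\,u^{q-1}+C\int\delta u^q\le C\int\mu\delta|\nabla u|^2+C\int\delta^{1-\sigma}u^{2q-2}+C\int\delta u^q.$$
The first integral on the right is bounded by Lemma 2. The other two are bounded by Lemma 3, since $1<2q-2<(4-\sigma)/2$ and $q<2$. This proves (2.4). ∎

## 3. Proof of Theorem 4.

This deduction follows the strategy of [2], and we claim no simplification here. In [19] the continuum is taken from [2, Theorem 1.2]. Since that result is stated for $n\ge3$, we construct the continuum directly, in every dimension.

Let $u_0$ solve $(P_0)$, and let $E=W^{1,2r}_0(\Omega)\subset C(\overline\Omega)$. For $t\ge0$ and $u\in E$, define
$$T(t,u)=\mathcal G\bigl[\min(t,1)\,(\mu|\nabla u|^2+h)+(t-1)^+c\,u^+\bigr].$$
The embedding $W^{2,r}\subset W^{1,2r}$ is compact, so $T:[0,\infty)\times E\to E$ is completely continuous. Also $T(0,\cdot)=0$. For any map with these two properties, the set $\{(t,u):u=T(t,u)\}$ contains an unbounded closed connected set $\mathcal K$ through $(0,0)$ [17, Theorem 3.2]. Our fixed points are nonnegative, belong to $W^{2,r}$, and solve $(P_{t-1})$ when $t\ge1$.

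**Step 1.** *A set $S$ of fixed points that is bounded in $\mathbb R\times L^\infty$ is relatively compact in $\mathbb R\times E$.*

On $S$ we have $|\Delta u|\le\|\mu\|_\infty|\nabla u|^2+C+h$. For bounded $H^1_0$ functions satisfying such an inequality with $h\in L^r$, $r>q_0$, some Hölder norm on $\overline\Omega$ is controlled by $\|u\|_\infty$ and the data [14, Chapters 4 and 9]. Hence, given $\varepsilon>0$, every $u$ from $S$ satisfies $\|u-\bar u\|_\infty\le\varepsilon$ for one of finitely many functions $\bar u$ from $S$.

Apply the Gagliardo–Nirenberg inequality $\|\nabla z\|_{2r}^2\le C\|z\|_\infty\|z\|_{W^{2,r}}$ [15] to $z=u-\bar u$. With (L1), it gives
$$\|u\|_{W^{2,r}}\le C+C\|\nabla u\|_{2r}^2\le C_\varepsilon+C\varepsilon\|u\|_{W^{2,r}}.$$
For small $\varepsilon$ this bounds $S$ in $\mathbb R\times W^{2,r}$, which proves the claim.

**Step 2.** *Construction of $\mathcal C$.*

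If $u=T(t,u)$ with $t\le1$, then
$$-\Delta(u-u_0)\le\mu\bigl(|\nabla u|^2-|\nabla u_0|^2\bigr)\le2\mu\nabla u\cdot\nabla(u-u_0).$$
The weak maximum principle holds for $-\Delta-b\cdot\nabla$ when $b\in L^p$ with $p>\max(n,2)$ [20]. Taking $b=2\mu\nabla u\in L^{2r}$, we get $u\le u_0$. By Step 1, $\mathcal K\cap\{t\le1\}$ is bounded.

Since $u_0$ can be any solution of $(P_0)$, the comparison also shows that there is at most one fixed point at $t=1$. Thus $\mathcal K$ meets $\{t=1\}$ in exactly one point, and so $\mathcal K\cap\{t\ge1\}$ is connected and unbounded. By Step 1 again,
$$\mathcal C=\{(t-1,u):(t,u)\in\mathcal K,\ t\ge1\}\subset\Sigma$$
is closed, connected and unbounded in $\mathbb R\times C(\overline\Omega)$, and its closed bounded subsets are compact.

**Conclusion.** By Lemma 2 and the a priori estimate, $\mathcal C\cap\{\lambda\ge\Lambda\}$ is compact for every $\Lambda>0$. As $\mathcal C$ is unbounded and has only one point with $\lambda=0$, it contains a sequence with $\lambda_j\to0^+$ and $\|u_j\|_\infty\to\infty$. Its projection is therefore a compact interval $[0,a]$ with $a>0$.

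Let $R=\|u_0\|_\infty+1$. The compact set $\mathcal C\cap\{\|u\|_\infty=R\}$ misses $\{\lambda=0\}$, so it lies in $\{\lambda>\lambda_0\}$ for some $\lambda_0>0$. For $0<\ell\le\lambda_0$, the sets
$$\mathcal C\cap\{\lambda<\ell,\ \|u\|_\infty<R\}\quad\text{and}\quad\mathcal C\cap\{\lambda<\ell,\ \|u\|_\infty>R\}$$
are nonempty, disjoint and open in $\mathcal C$. By connectedness, each has a boundary point in $\mathcal C$, and such a point must have $\lambda=\ell$. Hence $(P_\ell)$ has one nonnegative solution with $\|u\|_\infty<R$ and another with $\|u\|_\infty>R$. ∎
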